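\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\AAA}{\mathcal A}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\OOO}{\mathcal O}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

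\begin{document}

\title[Rational curves and the transcendental lattice]
{The transcendental lattice of a $K3$ surface and the complement of its rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a complex polarized $K3$ surface, and let $B$ be the union of
the finitely many members of $|H|$ whose components are all rational.
We show that the transcendental lattice of $X$ comes from the homology of the
group $\pi_1(X\setminus B)$. In particular, every homotopically non-trivial
sphere in $X$ meets $B$, and every Brauer class of $X$ is split by a finite
covering that is unramified outside $B$.
When $(X,H)$ is general, $\pi_1(X\setminus B)$ has a Zariski dense symplectic
representation. As an application, we show that the analogue of Zariski's
conjecture on nodal curves fails on $K3$ surfaces of Picard number one.
\end{abstract}

\maketitle

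\section{Introduction}\label{sec:intro}
Let $X$ be a complex projective $K3$ surface. We write $\NS(X)$ for its
N\'eron-Severi lattice, and $T(X)\subset\HH^2(X,\Z)$ for its
\emph{transcendental lattice}, the orthogonal complement of $\NS(X)$.
We identify $\HH^2(X,\Z)$ with $\HH_2(X,\Z)$.
A \emph{polarization} of genus $g$ is a primitive ample line bundle $H$ with
$H^2=2g-2$. A curve is \emph{rational} if its normalization is $\P^1$.
Since $X$ is not uniruled, only finitely many members of $|H|$ have all their
components rational. We denote by $B$ the union of these members, and put
$$
U\;:=\;X\setminus B,\qquad \Pi\;:=\;\pi_1(U).
$$

\smallskip
When $X$ is \emph{singular}, that is, of Picard number $20$, the lattice $T(X)$
can be reached by coverings branched along rational curves.
Shioda and Inose~\cite{SI} connected $X$ with a product of elliptic curves by
two such coverings. Shimada~\cite{Shimada} used their construction to study the
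transcendental lattices of the Galois conjugates of $X$, together with the
\emph{supersingular reduction lattices}, which are the orthogonal complements
of $\NS(X)$ in the N\'eron-Severi lattices of the supersingular reductions.
He then recovered $T(X)$ from the topology of the complement of suitable curves,
and obtained non-homeomorphic conjugate varieties~\cite{nonhomeo}.

\smallskip
We ask how much of this picture is left on an arbitrary $K3$ surface.
A surface of Picard number one has no smooth rational curve, no elliptic
fibration and no Shioda-Inose structure. Our first result, proved in
\S\ref{subsec:pf1}, says that its coverings branched along rational curves still
account for the whole transcendental lattice.
By a \emph{symplectic local system}, we mean a local system $\VV$ of free
$\Z$-modules of finite rank with a unimodular alternating pairing
$\VV\otimes\VV\to\Z$.

\begin{mytheorem}\label{thm:cup}
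Let $(X,H)$ be any polarized $K3$ surface. Then $B\neq\emptyset$, and there
exists a symplectic local system $\VV$ on $U$ such that the image of the
restriction map $\HH^2(X,\Q)\to\HH^2(U,\Q)$ is contained in the image of the cup
product
$$
\HH^1(U,\VV_\Q)\otimes\HH^1(U,\VV_\Q)\;\longrightarrow\;\HH^2(U,\Q).
$$
\end{mytheorem}

\begin{mycorollary}\label{cor:sphere}
The map from the universal covering $\widetilde U$ of $U$ to $X$ is
null-homotopic. In particular, every homotopically non-trivial map $S^2\to X$
meets $B$. The map $\HH_2(U,\Z)\to\HH_2(X,\Z)$ factors through a homomorphism
$$
\HH_2(\Pi,\Z)\;\longrightarrow\;\HH_2(X,\Z)
$$
whose image contains $T(X)$. Hence $\Pi$ is infinite.
\end{mycorollary}

\begin{proof}
We have $\HH^1(\widetilde U,\VV_\Q)=0$. Hence
$\HH^2(X,\Q)\to\HH^2(\widetilde U,\Q)$ is zero, and so is
$\HH_2(\widetilde U,\Z)\to\HH_2(X,\Z)=\pi_2(X)$, whose target is torsion-free.
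Since $U$ is affine, $\widetilde U$ has the homotopy type of a simply connected
$2$-complex, and the first assertion follows. The factorization follows from
Hopf's exact sequence $\pi_2(U)\to\HH_2(U,\Z)\to\HH_2(\Pi,\Z)\to0$.
The image of $\HH_2(U,\Z)$ is the orthogonal complement of the components of
$B$, which contains $T(X)\ne0$.
\end{proof}

On an elliptic $K3$ surface with a section, multiplication by $n$ on the fibers
kills the $n$-torsion of the Brauer group. Our second result, proved in
\S\ref{subsec:pf2}, provides a substitute for this map on every $K3$ surface.

\begin{mytheorem}\label{thm:finite}
Let $(X,H)$ be any polarized $K3$ surface.

{\rm (1)} For each $n\ge1$, there exists a connected finite \'etale covering
$U'\to U$ such that $\HH^2(X,\Z/n)\to\HH^2(U',\Z/n)$ is zero.
In particular, every element of $\Br(X)$ is split by a finite extension of
$\C(X)$ that is unramified outside $B$.

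{\rm (2)} Suppose that $(X,H)$ is defined over a number field, and let $l$ be a
prime number. For all but finitely many primes $\ppp$ of this field, the
geometric reductions $X_\ppp$ and $U_\ppp$ have the following property.
For each power $n$ of $l$, the group
$\HH^2_{\text{\'et}}(X_\ppp,\mu_n)$ is pulled back to zero on a connected finite
\'etale covering of $U_\ppp$.
\end{mytheorem}

In (2), the Kummer sequence shows that every line bundle on $X_\ppp$ acquires an
$n$-th root on the covering. This applies, for example, to the supersingular
reduction lattices of a singular $K3$ surface.

\smallskip
These results contrast with what is known about nodal curves.
Zariski's conjecture, proved by Fulton~\cite{Fulton} and
Deligne~\cite{DeligneB}, states that the complement of a nodal plane curve has
abelian fundamental group. Nori~\cite[Proposition~3.27]{Nori} proved the same
for a nodal curve on any simply connected projective surface, provided that each
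component $C$ satisfies $C^2>2r(C)$, where $r(C)$ is the number of nodes of $C$.
On a $K3$ surface, this inequality means that $C$ has geometric genus at least
$2$. The singular fibers of an elliptic fibration show that some hypothesis is
needed, but they have $C^2=0$. Our third result, proved in \S\ref{sec:pf3},
shows that the conclusion fails even on a $K3$ surface on which every curve is
ample.

\begin{mytheorem}\label{thm:big}
{\rm (1)} Suppose that all members of $|H|$ are integral, and that each rational
member is nodal. Then, for some $r\ge1$, there exists a homomorphism
$\Pi\to\Sp(2r,\Q)$ with Zariski dense image. In particular, $\Pi$ contains a
non-abelian free group, and $\Sp(2r,\F_l)$ is a quotient of $\Pi$ for all but
finitely many primes $l$.

{\rm (2)} Suppose that $(X,H)$ is very general of genus $2$, so that
$\NS(X)=\Z H$. Then $B$ is a nodal curve with $324$ components, and there exists
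a homomorphism $\Pi\to\Sp(50,\Z)$ with Zariski dense image.
\end{mytheorem}

By a theorem of Chen~\cite{ChenNodal}, a general polarized $K3$ surface of any
genus satisfies the assumptions of (1).

\smallskip
One motivation for this study is the problem of isogenies.
A dominant rational map from a $K3$ surface to $X$ is branched only along
rational curves. It is expected that such a map is birational when $X$ is very
general. See Dedieu~\cite{Dedieu} for the case of self-maps. Proofs have been
proposed in \cite{ChenSelf} for self-maps and in \cite{KK} in general, although
the question for self-maps is posed again in~\cite{report}.
We do not settle this problem, and the coverings in Theorem~\ref{thm:finite} are
not claimed to be $K3$ surfaces. Our results show that it cannot be settled by
proving that coverings branched along rational curves are abelian, or that they
do not split Brauer classes.

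\smallskip
The proofs rest on a single construction.
For $x\in X$, let $N_x$ be the moduli space of pairs $F'\subset F$ of
torsion-free sheaves of rank one on a member of $|H|$ with $F/F'\cong\OOO_x$.
In \S\ref{sec:hecke}, we assume that all members of $|H|$ are integral, and show
that $N_x$ is smooth of dimension $2g-1$ unless $x\in B$.
The local system $\VV$ is formed by the middle cohomology groups of these
varieties. In \S\ref{sec:pf12}, we compare the symplectic forms on the moduli
spaces of $F$ and of $F'$, and thereby write the $2$-form of $X$ as a cup
product. In \S\ref{sec:pf3}, we study the monodromy of $\VV$.

\smallskip
Several ingredients are due to others.
That the compactified Jacobians of the members of $|H|$ detect the rational
members is the idea of Yau-Zaslow~\cite{YZ} and Beauville~\cite{Beauville}; see
also Migliorini-Shende~\cite{MS}.
The description of pairs $F'\subset F$ by the projectivized universal sheaf is
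standard; see Ellingsrud-Str{\o}mme~\cite{ES} and Negu\c{t}~\cite{Negut}.
The assertion $B\ne\emptyset$ is the theorem of Bogomolov and Mumford
(see~\cite{MM}).
For an elliptic $K3$ surface, the analogue of Theorem~\ref{thm:cup} is
classical, and the complement of the singular fibers is aspherical.
Every smooth variety has an aspherical Zariski open subset by
Artin~\cite[Exp.~XI]{SGA4}. The point of Corollary~\ref{cor:sphere} is that only
the rational curves in one linear system are removed.

\section{The Hecke correspondence}\label{sec:hecke}
Throughout this section, we assume that all members of $|H|$ are integral.
This holds when $\NS(X)=\Z H$. The linear system $P:=|H|\cong\P^g$ is then free
from base points. We fix a non-zero holomorphic $2$-form $\omega$ on $X$, and
use the same letter for a closed form and its cohomology class.

\subsection{Preliminaries}
For $\chi\in\Z$, let $M_\chi$ be the moduli space of sheaves on $X$ with Euler
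characteristic $\chi$ that are torsion-free of rank one on a member of $|H|$.
All these sheaves are stable. The following is due to Mukai~\cite{Mukai},
O'Grady~\cite{OGrady} and Yoshioka~\cite{Yoshioka}. See also~\cite{Beauville}
and \cite[Chapters 6 and 10]{HL}.

\begin{theorem}\label{thm:mukai}
The space $M_\chi$ is a smooth projective variety of dimension $2g$, and is
deformation equivalent to the Hilbert scheme of $g$ points on a $K3$ surface.
It carries a holomorphic symplectic form $\sigma_\chi$ with the following
property. If $\GGG$ is a flat family of sheaves in $M_\chi$ over a smooth
variety $S$, and $m:S\to M_\chi$ is the classifying morphism, then
$$
m^*\sigma_\chi\;=\;\pr_{S*}\bigl(\ch_2(\GGG)\cup\pr_X^*\omega\bigr)
\quad\text{in }\HH^2(S,\C).
$$
\end{theorem}

In particular, $M_\chi$ has no rational cohomology in odd degrees, and
$\HH^{2g-2}(M_\chi,\OOO)$ is of dimension one. We put
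$$
M:=M_1,\qquad M':=M_0.
$$
Let $\pi:M\to P$ be the morphism that sends a sheaf to its support, which is a
Lagrangian fibration. We put $L:=\pi^*\OOO_P(1)$.
By Matsushita~\cite{Matsushita}, we have $R^i\pi_*\OOO_M\cong\Omega^i_P$ for all
$i$. In particular, $\pi$ has connected fibers. By Bott's formula,
$\HH^j(P,\Omega_P^i(-1))$ vanishes unless $i=j=g$. Hence we obtain
\begin{equation}\label{eq:vanish}
\HH^k(M,L^{-1})=0\qquad\text{for }k<2g.
\end{equation}

\subsection{The family $N\to X$}\label{subsec:N}
Since $\chi=1$, there exists a universal sheaf $\FFF$ on $M\times X$
(\cite[\S4.6]{HL}). A pure sheaf of dimension one on $X$ has homological
dimension one. Hence we have a resolution
$$
0\;\to\;\AAA\;\to\;\EEE\;\to\;\FFF\;\to\;0
$$
by vector bundles of the same rank $e$. The determinant of $\AAA\to\EEE$ defines
the pull-back of the universal curve in $P\times X$, and therefore
\begin{equation}\label{eq:det}
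\det\EEE\otimes\det\AAA^\vee\;\cong\;L\boxtimes H.
\end{equation}
Let $N:=\P(\FFF)$ be the scheme of invertible quotients of $\FFF$ over
$M\times X$. A point of $N$ is an exact sequence
\begin{equation}\label{eq:hecke}
0\;\to\;F'\;\to\;F\;\xrightarrow{\;q\;}\;\OOO_x\;\to\;0,
\end{equation}
where $F\in M$, and $\OOO_x$ is the skyscraper sheaf at a point $x$ of the
support of $F$. On $N\times X$, we have the universal sequence
\begin{equation}\label{eq:universal}
0\;\to\;\FFF'\;\to\;\FFF_N\;\to\;\gamma_*\OOO_N(1)\;\to\;0
\end{equation}
of sheaves flat over $N$, where $\gamma$ is the graph of the projection to $X$.
Sending \eqref{eq:hecke} to $F$, $F'$ and $x$, we obtain projective morphisms
$$
u:N\to M,\qquad u':N\to M',\qquad f:N\to X.
$$
We put $N_x:=f^{-1}(x)$ and $N_U:=f^{-1}(U)$.
Note that $N$ is the zero scheme of a section of the vector bundle
$\AAA^\vee\otimes\OOO(1)$ of rank $e$ on $\P(\EEE)$, and that $\P(\EEE)$ is
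smooth over $X$ of relative dimension $2g+e-1$.

\begin{lemma}\label{lem:tangent}
If $\dim\Hom(F',F)=1$, then $f$ is smooth of relative dimension $2g-1$ at the
point~\eqref{eq:hecke}.
\end{lemma}

\begin{proof}
By the Jacobian criterion, it is enough to show that the tangent space $\Theta$
of $N_x$ at this point has dimension $2g-1$. The map $q$ extends to the first
order deformation of $F$ with class $\epsilon\in\Ext^1(F,F)$ if and only if
$q\circ\epsilon=0$. Hence we have an exact sequence
$$
0\to\Hom(F,\OOO_x)/\C q\to\Theta\to\Ext^1(F,F)\xrightarrow{q_*}\Ext^1(F,\OOO_x).
$$
Since $F$ is pure, $\Ext^2(F,\OOO_x)\cong\Hom(\OOO_x,F)^\vee$ is zero. Since $F$
has rank zero on $X$, the spaces $\Hom(F,\OOO_x)$ and $\Ext^1(F,\OOO_x)$
therefore have the same dimension. Thus
$\dim\Theta=2g-1+\dim\operatorname{Coker}q_*$. From \eqref{eq:hecke}, we obtain
an exact sequence
$$
0\to\operatorname{Coker}q_*\to\Ext^2(F,F')\to\Ext^2(F,F)\to0.
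$$
By Serre duality, $\operatorname{Coker}q_*$ has dimension $\dim\Hom(F',F)-1=0$.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $C\in|H|$ be the support of $F$. If $\dim\Hom(F',F)>1$, then there exists a
rational function $\varphi$ of degree one on $C$ such that $\varphi F'\subset F$.
In particular, $C$ is rational.
\end{lemma}

\begin{proof}
Every homomorphism $F'\to F$ is multiplication by a rational function on $C$.
If it is non-zero, then it is injective, and its cokernel has length
$\chi(F)-\chi(F')=1$. By the assumption, there exists a non-constant function
$\varphi$ with $\varphi F'\subset F$. Let $d$ be its degree. For a general
$\lambda\in\C$, the function $\varphi-\lambda$ vanishes at $d$ distinct smooth
points of $C$. Each of them is in the support of the cokernel of
$\varphi-\lambda:F'\to F$. Hence $d=1$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The morphism $f:N_U\to U$ is smooth and projective with connected fibers of
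dimension $2g-1$. For a general $x\in U$, each of $u$ and $u'$ maps $N_x$
birationally onto a divisor.
\end{proposition}

\begin{proof}
No rational member of $|H|$ passes through a point $x\in U$. Hence the
smoothness follows from Lemmas~\ref{lem:tangent} and~\ref{lem:rational}.
Let $P_x\subset P$ be the hyperplane of curves passing through $x$.
Then $\pi^{-1}(P_x)$ is connected, and the fibers of $u:N_x\to\pi^{-1}(P_x)$ are
non-empty projective spaces. Thus $N_x$ is connected, and hence irreducible.
If $x$ is general, then the locus of $N_x$ where the support of $F$ is smooth at
$x$ is open and non-empty. On this locus, $F$ and $F'=F(-x)$ determine each
other.
\end{proof}

We put
$$
\VV\;:=\;\bigl(R^{2g-1}f_*\Z\bigr)|_U\,/\,(\text{torsion}),
$$
which is a symplectic local system on $U$ by Poincar\'e duality.

\begin{proposition}\label{prop:forms}
For $x\in U$, the space $\HH^{2g-2,0}(N_x)$ is of dimension one.
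\end{proposition}

\begin{proof}
By Proposition~\ref{prop:smooth}, the Koszul complex with terms
$\bigwedge^k\AAA\otimes\OOO(-k)$ $(0\le k\le e)$ resolves $\OOO_{N_x}$ on the
$\P^{e-1}$-bundle $\P(\EEE|_{M\times\{x\}})$. The direct images on $M$ of the
terms with $0<k<e$ vanish. The term with $k=0$ gives $\OOO_M$. By
\eqref{eq:det}, the term with $k=e$ gives $L^{-1}$ in degree $e-1$. Hence we
have a distinguished triangle
$$
L^{-1}\;\to\;\OOO_M\;\to\;Ru_*\OOO_{N_x}\;\to\;L^{-1}[1].
$$
By \eqref{eq:vanish}, we obtain
$\HH^{2g-2}(N_x,\OOO)\cong\HH^{2g-2}(M,\OOO)\cong\C$. The assertion follows from
Hodge symmetry.
\end{proof}

\subsection{The fibers over a rational curve}
The following is used only in the proof of Theorem~\ref{thm:big}.

\begin{proposition}\label{prop:lefschetz}
Suppose that each rational member of $|H|$ is nodal. Let $\Gamma\subset X$ be a
smooth irreducible curve that meets $B$ transversely at smooth points of $B$.
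Then $N_\Gamma:=f^{-1}(\Gamma)$ is smooth, and $N_\Gamma\to\Gamma$ has exactly
one critical point over each point of $\Gamma\cap B$, which is non-degenerate.
Moreover, the relative canonical bundle $K_{N_\Gamma/\Gamma}$ is isomorphic to
$u^*L\otimes f^*H$.
\end{proposition}

\begin{proof}
Let $x$ be a point of $\Gamma\cap B$, and let $R$ be the unique rational member
through $x$. We denote by $\nu:\P^1\to R$ the normalization, and by
$p_1,\dots,p_g$ the nodes of $R$.
Suppose that $f$ is not smooth at a point~\eqref{eq:hecke} of $N_x$.
By Lemmas~\ref{lem:tangent} and~\ref{lem:rational}, the support of $F$ is $R$,
and $\varphi F'\subset F$ holds for a function $\varphi$ of degree one.
Since $F'=F$ near $p_i$, the function $\varphi$ is an endomorphism of the stalk
$F_{p_i}$. It separates the two points of $\nu^{-1}(p_i)$, and hence is not in
$\OOO_{R,p_i}$. Thus $F$ is not locally free at any node, and therefore
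$F\cong\nu_*\OOO_{\P^1}$. Since $x$ is a smooth point of $R$, this determines a
unique point of $N_x$.

We describe $f$ near this point. The tangent space of $P$ at $R$ is
$\HH^0(R,H|_R)$, and $H|_R$ is the dualizing sheaf of $R$. A section of this
sheaf that vanishes at all nodes is a regular $1$-form on $\P^1$, and hence is
zero. Therefore the smoothing parameters $t_1,\dots,t_g$ of the nodes are local
coordinates on $P$. The versal deformation of a node together with its non-free
torsion-free module of rank one has two parameters, whose product is the
smoothing parameter, and there are no local-to-global obstructions
(see~\cite[\S3]{CMKV}). Since $\dim M=2g$, we obtain local coordinates
$x_1,y_1,\dots,x_g,y_g$ on $M$ at $F$ such that $\pi$ is given by $t_i=x_iy_i$.

Let $(z,w)$ be local coordinates on $X$ at $x$ with $R=\{w=0\}$ and
$\Gamma=\{z=0\}$. Near $x$, the member of $|H|$ with coordinates $t$ is given by
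$w=\psi(z,t)$, where $\psi(z,0)=0$. The number
$c_i:=(\partial\psi/\partial t_i)(0,0)$ is the value at $x$ of the section of
$H|_R$ corresponding to $\partial/\partial t_i$. This section is a non-zero
$1$-form on $\P^1$ whose only poles are simple poles at the two points of
$\nu^{-1}(p_i)$. Such a form has no zeros, and hence $c_i\ne0$.
Near $(F,x)$, the sheaf $\FFF$ is invertible on its support, so that $N$ is
isomorphic to this support. Thus $N_\Gamma$ has local coordinates $x_i,y_i$, and
the map to $\Gamma$ is
$$
w\;=\;\psi(0,x_1y_1,\dots,x_gy_g)\;=\;\textstyle\sum c_ix_iy_i+(\text{higher terms}).
$$
This proves the first assertion. The relative canonical bundle of $\P(\EEE)$
over $X$ is $\det\EEE\otimes\OOO(-e)$. Hence the second assertion follows from
the adjunction formula and~\eqref{eq:det}.
\end{proof}

\section{Proof of Theorems~\ref{thm:cup} and~\ref{thm:finite}}\label{sec:pf12}
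For a symplectic local system $\VV$ on a space $S$, we denote by
$I(S,\VV)\subset\HH^2(S,\Q)$ the subspace spanned by the cup products of two
elements of $\HH^1(S,\VV_\Q)$.

\subsection{The $2$-form as a cup product}
In this subsection, we keep the assumption and the notation of
\S\ref{sec:hecke}.

\begin{proposition}\label{prop:key}
The image of $T(X)$ in $\HH^2(U,\Q)$ is contained in $I(U,\VV)$.
\end{proposition}

\begin{proof}
We work in $\HH^*(N_U,\C)$, and put $\sigma:=u^*\sigma_1$ and
$\sigma':=u'^*\sigma_0$. The class $\ch_2$ of the last term of
\eqref{eq:universal} is the class of the graph of $f$. Hence
Theorem~\ref{thm:mukai} gives
\begin{equation}\label{eq:sigma}
\sigma\;=\;\sigma'+f^*\omega .
\end{equation}
In particular, $\sigma$ and $\sigma'$ have the same restriction to each fiber of
$f$.

We fix a general point $x\in U$. A symplectic form on a manifold of dimension
$2g$ has rank $2g-2$ at every smooth point of a hypersurface. Hence, by
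Proposition~\ref{prop:smooth}, the pull-backs $\xi$ and $\xi'$ of K\"ahler
classes of $M$ and $M'$ give positive integrals
$\int_{N_x}(\sigma\bar\sigma)^{g-1}\xi$ and
$\int_{N_x}(\sigma'\bar\sigma')^{g-1}\xi'$. We rescale the K\"ahler classes so
that the classes
$$
\beta:=\bar\sigma^{\,g-1}\xi,\qquad \beta':=\bar\sigma'^{\,g-1}\xi'
$$
satisfy
\begin{equation}\label{eq:normalize}
\int_{N_x}\sigma^{g-1}\beta\;=\;\int_{N_x}\sigma'^{\,g-1}\beta'\;=\;1.
\end{equation}
We consider the following two elements of $\HH^{2g}(N_U,\C)$:
$$
a:=\sigma^g,\qquad b:=\beta-\beta'.
$$

First we show that $a$ and $b$ vanish on $N_x$. The restriction of $a$ is of
Hodge type $(2g,0)$, and is zero because $\dim N_x=2g-1$. The restriction of $b$
lies in $\HH^{1,2g-1}(N_x)$, which is dual to $\HH^{2g-2,0}(N_x)$. By
Proposition~\ref{prop:forms} and \eqref{eq:normalize}, the latter space is
spanned by $\sigma^{g-1}|_{N_x}=\sigma'^{\,g-1}|_{N_x}$, and the pairing of this
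class with $b$ is $1-1=0$. Hence $b|_{N_x}=0$. Since $U$ is connected, $a$ and
$b$ vanish on all fibers.

Next we calculate the integral $f_*(ab)\in\HH^2(U,\C)$ along the fibers. The
classes $\sigma^g\beta$ and $\sigma'^{\,g}\beta'$ are pulled back from classes of
type $(2g+1,2g-1)$ on $M$ and $M'$, respectively, and hence are zero. Since
$\omega^2=0$, the equality \eqref{eq:sigma} gives
$\sigma^g=\sigma'^{\,g}+g\,f^*\omega\cdot\sigma'^{\,g-1}$. Therefore
$$
ab\;=\;-\sigma^g\beta'\;=\;-g\,f^*\omega\cdot\sigma'^{\,g-1}\beta',
$$
and, by \eqref{eq:normalize} and the projection formula, we obtain
\begin{equation}\label{eq:ab}
f_*(ab)\;=\;-g\,\omega|_U.
\end{equation}

We now use the Leray spectral sequence of $f:N_U\to U$, which is multiplicative
and degenerates at $E_2$. Since $a$ and $b$ vanish on the fibers, they lie in
the first step of the Leray filtration, and define classes
$a_1,b_1\in\HH^1(U,\VV_\C)$. The map $f_*$ on $\HH^{4g}(N_U,\C)$ is the edge
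homomorphism to $\HH^2(U,R^{4g-2}f_*\C)=\HH^2(U,\C)$. Hence
$f_*(ab)=\pm a_1\cup b_1$, and \eqref{eq:ab} implies
$\omega|_U\in I(U,\VV)\otimes\C$.

Let $W\subset\HH^2(X,\Q)$ be the inverse image of $I(U,\VV)$. We have shown that
$\omega\in W\otimes\C$. By the Lefschetz theorem on $(1,1)$-classes, we have
$W^\perp\subset\NS(X)\otimes\Q$, and hence $T(X)\subset W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cup}}\label{subsec:pf1}
Let $(X,H)$ be arbitrary. We choose an algebraic family $(X_s,H_s)_{s\in S}$ of
polarized $K3$ surfaces over a smooth variety, with $(X_0,H_0)=(X,H)$, that is
versal at $0$. The points $s$ with $\NS(X_s)=\Z H_s$ accumulate at $0$. Over a
small ball around $0$, we identify the fibers with $X$ by a differentiable
trivialization. We define $B_s\subset X_s$ and $U_s$ as in \S\ref{sec:intro}.

Let $K\subset U$ be a compact subset such that the inclusion is a homotopy
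equivalence. We claim that $K\subset U_s$ for all $s$ sufficiently close to $0$.
Otherwise, there exist $s_i\to0$ and curves $C_i\in|H_{s_i}|$ with rational
components that meet $K$. A subsequence converges to a member $C$ of $|H|$ that
meets $K$. A specialization of a rational curve is a union of rational curves.
Hence $C\subset B$, which is a contradiction.

We choose such an $s$ with $\NS(X_s)=\Z H_s$, and obtain a continuous map
$j:U\to U_s$ that is compatible with the identification
$\HH^2(X,\Z)=\HH^2(X_s,\Z)$. Under this identification, $T(X_s)$ is the
orthogonal complement $H^\perp$ of $H$. Let $\VV$ be the pull-back by $j$ of the
local system on $U_s$ constructed in \S\ref{subsec:N}. By
Proposition~\ref{prop:key}, the image of $H^\perp$ in $\HH^2(U,\Q)$ is contained
in $I(U,\VV)$.

If $B$ were empty, then $U=X$ would be simply connected, and we would have
$H^\perp\subset I(U,\VV)=0$, which is absurd. Hence $B$ contains a member of
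$|H|$, and the class of $H$ vanishes on $U$. Since
$\HH^2(X,\Q)=\Q H\oplus(H^\perp\otimes\Q)$, Theorem~\ref{thm:cup} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{subsec:pf2}
It is enough to treat the case where $n$ is a power of a prime $l$. Let $\VV$ be
as in Theorem~\ref{thm:cup}, and let $\Pi_l\subset\Pi$ be the kernel of the
monodromy action on $\VV/l\VV$. We denote by $\Z_{(l)}$ the localization of $\Z$
at $l$.

Let $t$ be an element of $\HH^2(X,\Z)$. By Theorem~\ref{thm:cup}, we can write
$$
n^{-1}\,t|_U\;=\;l^{-k}\textstyle\sum_i c_i\,a_i\cup b_i\quad\text{in }\HH^2(U,\Q)
$$
with $k\ge1$, $c_i\in\Z_{(l)}$ and $a_i,b_i\in\HH^1(U,\VV)$.
We shrink $\Pi_l$ in three steps, each time passing to a normal subgroup of
$l$-power index. First we make $\VV/l^k\VV$ constant. The classes
$a_i\bmod l^k$ then become homomorphisms to a finite $l$-group, and we pass to
their common kernel. On the corresponding covering, the image of $n^{-1}t$ in
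the cohomology with coefficients in $\Q/\Z_{(l)}$ is zero. By the exact sequence
$$
0\;\to\;\Z/n\;\xrightarrow{1/n}\;\Q/\Z_{(l)}\;\xrightarrow{\;n\;}\;\Q/\Z_{(l)}\;\to\;0,
$$
the class $t\bmod n$ is then the coboundary of a character with values in
$\Q/\Z_{(l)}$. Finally, we pass to the kernel of this character, which kills
$t\bmod n$.

We do this for each element of a basis of $\HH^2(X,\Z)$, and take the
intersection of all $\Pi$-conjugates of the resulting subgroups. We obtain a
normal subgroup of $\Pi$ that has $l$-power index in $\Pi_l$. The corresponding
Galois covering $U'\to U$ kills $\HH^2(X,\Z/n)=\HH^2(X,\Z)/n$. The $n$-torsion of
$\Br(X)$ is a quotient of $\HH^2(X,\mu_n)$, and hence is split by $\C(U')$.
This proves (1).

For (2), we choose a smooth compactification of $U$ that dominates $X$ and whose
boundary has simple normal crossings. We exclude the primes $\ppp$ at which $X$,
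this compactification or its boundary has bad reduction, and those dividing
$l\cdot[\Pi:\Pi_l]$. This finite set does not depend on $n$. At any other prime,
the order of the Galois group of $U'\to U$ is prime to the residue
characteristic. Hence $U'\to U$ specializes to a connected tame Galois covering
$U'_\ppp\to U_\ppp$ by \cite[Exp.~XIII]{SGA1}. The cohomology of a tame locally
constant sheaf on the complement of a relative normal crossing divisor is
invariant under specialization (\cite[Th.~finitude, Appendice]{SGA45}).
Therefore the map $\HH^2(X_\ppp,\mu_n)\to\HH^2(U'_\ppp,\mu_n)$ is identified with
the map $\HH^2(X,\mu_n)\to\HH^2(U',\mu_n)$, which is zero. \qed

\section{Proof of Theorem~\ref{thm:big}}\label{sec:pf3}
\subsection{Groups generated by transvections}
We use the following results of Deligne~\cite[\S4]{HodgeII} on a smooth
projective family over a smooth connected variety. The monodromy representation
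on the rational cohomology of a fiber is semisimple. Its invariant part is the
image of the cohomology of any smooth compactification of the total space, and
hence is a constant variation of Hodge structure.

\begin{lemma}\label{lem:transvection}
Let $V$ be a symplectic vector space over $\Q$, and let $G\subset\Sp(V)$ be a
subgroup generated by transvections $v\mapsto v\pm\langle v,\delta\rangle\delta$,
where $\delta$ runs through a set $\Delta$ of non-zero vectors. Suppose that $V$
is a semisimple $G$-module. Then there exists a decomposition
$$
V\;=\;V^G\perp V_1\perp\dots\perp V_k
$$
such that each $\delta\in\Delta$ lies in some $V_i$, and the Zariski closure of
$G$ is $\prod\Sp(V_i)$.
\end{lemma}

\begin{proof}
Let $W$ be the span of $\Delta$. Then $V^G=W^\perp$, and $V/W$ is the space of
coinvariants. By the semisimplicity, we have $V=V^G\perp W$. We divide $\Delta$
into classes by the equivalence relation generated by
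$\langle\delta,\delta'\rangle\ne0$. The spans $V_i$ of these classes are
mutually orthogonal, and hence give an orthogonal decomposition of $W$.
The Lie algebra of the Zariski closure of $G$ contains the endomorphisms
$v\mapsto\langle v,\delta\rangle\delta$. Those with $\delta\in V_i$ act on $V_i$
irreducibly, because a non-zero stable subspace contains one such $\delta$, and
then all of them. A Lie subalgebra of $\mathfrak{sp}(V_i)$ that acts irreducibly
and is generated by endomorphisms of this form is equal to $\mathfrak{sp}(V_i)$
by \cite[Lemme~5.11]{WeilI}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:big}(1)}\label{subsec:pf3a}
Let $\VV$ be the local system defined in \S\ref{subsec:N}. Since $X$ is simply
connected, $\Pi$ is generated by meridians of the components of $B$. By
Proposition~\ref{prop:lefschetz} and the Picard-Lefschetz formula, each meridian
acts on $\VV_\Q$ as a transvection or as the identity. Hence
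Lemma~\ref{lem:transvection} applies, and it is enough to show that the
monodromy is non-trivial.

Suppose that it is trivial. Let $\Gamma$ be a general very ample curve on $X$.
Then $\VV_\Q$ is a constant variation of Hodge structure on $\Gamma\cap U$.
By \cite[Theorem~2.6]{Kollar}, the sheaf $f_*K_{N_\Gamma/\Gamma}$ is the upper
canonical extension of the Hodge bundle of type $(2g-1,0)$, and hence is a
trivial vector bundle on $\Gamma$. On the other hand, by
Proposition~\ref{prop:lefschetz}, a general section of $L$ gives a non-zero
homomorphism
$$
H|_\Gamma\;\longrightarrow\;f_*K_{N_\Gamma/\Gamma}.
$$
This is impossible, because $H|_\Gamma$ has positive degree.

Thus $\Pi$ has Zariski dense image in $\Sp(V_1)$ with $V_1\ne0$. The remaining
assertions follow from the Tits alternative~\cite{Tits} and the strong
approximation theorem~\cite{MVW}. \qed

\subsection{Proof of Theorem~\ref{thm:big}(2)}
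Let $\phi:X\to\P^2$ be the double covering branched along a very general sextic
$D$, so that $H=\phi^*\OOO(1)$, and $P$ is the dual plane. The rational members
of $|H|$ are the pull-backs of the $324$ bitangents of $D$, and each of them has
two nodes. Hence the following shows that $B$ is nodal.

\begin{lemma}
No two bitangents of a general sextic $D$ meet on $D$, and no three of them are
concurrent.
\end{lemma}

\begin{proof}
We consider two or three lines through a point $o$, with two marked points on
each line, and the sextics tangent to the lines at the marked points.
Since $D$ is smooth, $o$ is marked on at most one line. There are three cases to
exclude:
\begin{enumerate}
\item[(i)] Two lines, with $o$ marked. There are $7$ parameters and $8$
conditions.
\item[(ii)] Two lines, with $o$ unmarked and $o\in D$. There are $8$ parameters
and $9$ conditions.
\item[(iii)] Three lines, with $o$ unmarked. There are $11$ parameters and $12$
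conditions.
\end{enumerate}
In each case, the linear conditions are independent. Indeed, we can prescribe
the values on the first line, including the value at $o$, arbitrarily. We can
then adjust the four values on each further line by adding a multiple of the
equations of the preceding lines, since the other factor has degree at least
$4$. Hence these sextics form a subset of codimension at least one.
\end{proof}

We determine the monodromy of $\VV$. The singular members of $|H|$ are
parametrized by the dual curve $D^\vee\subset P$, which is irreducible of degree
$30$. Let $\WW$ be the local system of the groups $\HH^1(C,\Q)$ on
$P\setminus D^\vee$. Its monodromy group is generated by mutually conjugate
transvections. It has no invariants, because the universal curve is a
$\P^1$-bundle over $X$. By Lemma~\ref{lem:transvection}, this group is Zariski
dense in $\Sp(4)$. Hence $\bigwedge^2\WW=\Q\oplus\WW_5$, where $\WW_5$ is
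absolutely irreducible of rank $5$.

Let $x\in X$ be general. Then $P_x$ is a general line in $P$, and
$N_x\cong\pi^{-1}(P_x)$. The fiber of $\pi$ over each of the $30$ points of
$P_x\cap D^\vee$ is the compactified Jacobian of a curve of arithmetic genus $2$
with one node. It is homeomorphic to the product of a real $2$-torus and a nodal
cubic, and has Betti numbers $1,3,4,3,1$. These are also the dimensions of the
invariants of a transvection on $\bigwedge^k\WW$. By the local invariant cycle
theorem, we obtain $R^k\pi_*\Q\cong j_*\bigwedge^k\WW$ on $P_x$, where $j$ is the
inclusion of $P_x\setminus D^\vee$. The Leray spectral sequence gives
\begin{equation}\label{eq:H3}
\HH^3(N_x,\Q)\;\cong\;\HH^1(P_x,j_*\WW_5).
\end{equation}
The local invariants of $\WW_5$ have codimension $2$, and hence this space has
dimension $30\cdot2-2\cdot5=50$.

The line $P_x$ depends only on $\phi(x)$. Hence the spaces \eqref{eq:H3} form a
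local system $\VV'$ on a dense Zariski open subset of $\P^2$, whose pull-back by
$\phi$ is $\VV_\Q$. Up to a shift, $\VV'$ is the generic part of the Radon
transform of the intersection complex of $\WW_5$. By Brylinski~\cite{Brylinski},
the Radon transform is an equivalence between the categories of perverse sheaves
modulo constant ones on $P$ and on $\P^2$. Therefore $\VV'_\C$ has at most one
non-constant irreducible constituent. On the other hand, the total space of the
family of the varieties $\pi^{-1}(P_x)$ over $\P^2$ is a $\P^1$-bundle over $M$,
and has no rational cohomology in degree $3$. Hence $\VV'_\C$ has no constant
constituent, and is irreducible.

Since $\phi$ has degree $2$, the local system $\VV_\C$ is either irreducible, or
a sum of two irreducible local systems of rank $25$. By \S\ref{subsec:pf3a} and
Lemma~\ref{lem:transvection}, every non-trivial irreducible constituent of
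$\VV_\C$ has even rank. Hence $\VV_\C$ is irreducible, and the same lemma shows
that the monodromy group is Zariski dense in $\Sp(50)$. \qed

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA~4), Tome 3,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Beauville}
A.~Beauville, Counting rational curves on $K3$ surfaces,
\emph{Duke Math. J.} 97 (1999), 99--108.

\bibitem{Brylinski}
J.-L.~Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de
Lefschetz, transformations de Fourier et sommes trigonom\'etriques,
\emph{Ast\'erisque} 140--141 (1986), 3--134.

\bibitem{CMKV}
S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, The local structure of
compactified Jacobians, \emph{Proc. London Math. Soc.} 110 (2015), 510--542.

\bibitem{ChenNodal}
X.~Chen, A simple proof that rational curves on $K3$ are nodal,
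\emph{Math. Ann.} 324 (2002), 71--104.

\bibitem{ChenSelf}
X.~Chen, Self rational maps of $K3$ surfaces, arXiv:1008.1619.

\bibitem{Dedieu}
T.~Dedieu, Severi varieties and self rational maps of $K3$ surfaces,
arXiv:0704.3163.

\bibitem{HodgeII}
P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{WeilI}
P.~Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem{SGA45}
P.~Deligne, \emph{Cohomologie \'etale} (SGA~$4\frac12$),
Lecture Notes in Math. 569, Springer, 1977.

\bibitem{DeligneB}
P.~Deligne, Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que
des points doubles ordinaires est ab\'elien,
\emph{S\'eminaire Bourbaki} 1979/80, Exp.~543.

\bibitem{ES}
G.~Ellingsrud and S.~A.~Str{\o}mme, An intersection number for the punctual
Hilbert scheme of a surface, \emph{Trans. Amer. Math. Soc.} 350 (1998), 2547--2552.

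\bibitem{Fulton}
W.~Fulton, On the fundamental group of the complement of a node curve,
\emph{Ann. of Math.} 111 (1980), 407--409.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA~1),
Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge Univ. Press, 2010.

\bibitem{KK}
I.~Karzhemanov and G.~Konovalov, Rational maps and $K3$ surfaces,
arXiv:1910.06655.

\bibitem{Kollar}
J.~Koll\'ar, Higher direct images of dualizing sheaves II,
\emph{Ann. of Math.} 124 (1986), 171--202.

\bibitem{Matsushita}
D.~Matsushita, Higher direct images of dualizing sheaves of Lagrangian
fibrations, \emph{Amer. J. Math.} 127 (2005), 243--259.

\bibitem{MVW}
C.~R.~Matthews, L.~N.~Vaserstein and B.~Weisfeiler, Congruence properties of
Zariski-dense subgroups I, \emph{Proc. London Math. Soc.} 48 (1984), 514--532.

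\bibitem{MS}
L.~Migliorini and V.~Shende, Higher discriminants and the topology of algebraic
maps, \emph{Algebr. Geom.} 5 (2018), 114--130.

\bibitem{MM}
S.~Mori and S.~Mukai, The uniruledness of the moduli space of curves of genus
$11$, Lecture Notes in Math. 1016, Springer, 1983, 334--353.

\bibitem{Mukai}
S.~Mukai, Symplectic structure of the moduli space of sheaves on an abelian or
$K3$ surface, \emph{Invent. Math.} 77 (1984), 101--116.

\bibitem{Negut}
A.~Negu\c{t}, Shuffle algebras associated to surfaces,
\emph{Selecta Math.} 25 (2019).

\bibitem{Nori}
M.~V.~Nori, Zariski's conjecture and related problems,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 305--344.

\bibitem{OGrady}
K.~G.~O'Grady, The weight-two Hodge structure of moduli spaces of sheaves on a
$K3$ surface, \emph{J. Algebraic Geom.} 6 (1997), 599--644.

\bibitem{report}
Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

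\bibitem{Shimada}
I.~Shimada, Transcendental lattices and supersingular reduction lattices of a
singular $K3$ surface, \emph{Trans. Amer. Math. Soc.} 361 (2009), 909--949.

\bibitem{nonhomeo}
I.~Shimada, Non-homeomorphic conjugate complex varieties,
\emph{Adv. Stud. Pure Math.} 56 (2009), 285--301.

\bibitem{SI}
T.~Shioda and H.~Inose, On singular $K3$ surfaces, in \emph{Complex analysis and
algebraic geometry}, Iwanami Shoten, 1977, 119--136.

\bibitem{Tits}
J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972), 250--270.

\bibitem{YZ}
S.-T.~Yau and E.~Zaslow, BPS states, string duality, and nodal curves on $K3$,
\emph{Nuclear Phys. B} 471 (1996), 503--512.

\bibitem{Yoshioka}
K.~Yoshioka, Moduli spaces of stable sheaves on abelian surfaces,
\emph{Math. Ann.} 321 (2001), 817--884.

\end{thebibliography}

\end{document}
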